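\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=\arabic*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KK}{\textnormal{KK}}
\newcommand{\CCliff}{{\mathbb{C}\mathrm{l}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
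\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}

\title{Locally dominated perturbations, one-sided completeness,\\ and unbounded KK-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Dungen showed that regular self-adjointness and the Kasparov class survive a locally bounded perturbation, provided that the operator and the perturbation both have uniformly bounded commutators with an approximate identity. We extend both results to perturbations which locally satisfy a relative bound with constant one, and this constant is optimal. For self-adjointness we need only one-sided bounds on the commutators, separately in each localisation. For the Kasparov class we need no approximate identity, and the perturbed operator is allowed to be neither self-adjoint nor regular. Finally, we prove that the one-sided condition is necessary for symmetric first-order elliptic operators in dimension at least two: such an operator remains essentially self-adjoint under all smooth potentials if and only if the length structure defined by its symbol is forward and backward complete.
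\end{abstract}

\section{Introduction}

On a complete Riemannian manifold, no smooth hermitian potential can destroy the essential self-adjointness of a Dirac operator \cite{Che73}. Van den Dungen \cite{Dun18} found an abstract form of this theorem of Chernoff. Let $\D$ be a regular self-adjoint operator on a Hilbert module, let $M$ be symmetric, and let $\{\phi_k\}$ be an approximate identity preserving their domains, such that
\begin{equation}
\label{eq:old}
\text{each } M\phi_k \text{ is bounded},\qquad \sup_k\|[\D,\phi_k]\|<\infty,\qquad \sup_k\|[M,\phi_k]\|<\infty .
\end{equation}
Then $\D+\bar M$ has a regular self-adjoint closure \cite[Theorem 3.5]{Dun18}. Suppose in addition that $(\A,E,\D)$ is an unbounded Kasparov module with non-degenerate representation, that $\phi_k\in\A$, and that $Ma$ is bounded for all $a\in\A$. Then the Kasparov class is unchanged as well \cite[Theorem 4.2]{Dun18}. The second condition in \eqref{eq:old} says that $\{\phi_k\}$ is \emph{adequate} for $\D$, and it plays the role of completeness \cite{MR16}. In this article we ask how much of \eqref{eq:old} is needed.

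In Sections \ref{sec:local} and \ref{sec:pert} we treat self-adjointness. We replace local boundedness by a condition which holds in particular if
\[
\|M\phi_k\psi\|\le\|\D\phi_k\psi\|+c_k\|\psi\|
\]
with arbitrary constants $c_k$. Each commutator is still assumed to be bounded. In place of the two uniform bounds, however, we require only that $i[\D+M,\phi_k]$ is bounded above along one subsequence and below along another, where the bounds and the subsequences may depend on a pure state of the coefficient algebra (Theorem \ref{thm:sa}). The result contains both \cite[Theorem 3.5]{Dun18} and the extension of W\"ust's theorem to Hilbert modules by Kaad and Lesch \cite[Theorem 4.6]{KL12}. The relative bound cannot be increased, and no growth of the commutators, however slow, can be permitted in general (Example \ref{eg:sharp}).

In Section \ref{sec:KK} we show that the stability of the Kasparov class requires no completeness at all. Theorem \ref{thm:KK} covers the same larger class of perturbations, and it has no approximate identity, no uniform commutator bound, and no non-degeneracy among its hypotheses. In this generality $\bar{\D+M}$ may fail to be regular, so that even Hilsum's half-closed modules \cite{Hil10} do not provide it with a class. We therefore first extend the definition of the class. Let us compare this with work which appeared after \cite{Dun18}. If $M$ is locally bounded and both operators are already known to define half-closed modules, their classes can be compared using the variants of Kucerovsky's theorem \cite{Kuc97} in \cite{KS19,Dun20}. Deeley, Goffeng and Mesland \cite[\S6.2]{DGM26} construct bordisms between cycles which are joined by a segment of regular self-adjoint operators, and they discuss Kato--Rellich and locally bounded perturbations in that context. We make no self-adjointness or regularity assumption on the segment or on its endpoint. As an application, we remove the approximate identity from the converse to the doubling procedure in \cite[Theorem 5.1]{Dun18}.

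In Section \ref{sec:converse} we return to manifolds. For a first-order symmetric operator, completeness of a metric built from the norm of the symbol is known to imply essential self-adjointness \cite{Che73,CM13,NN18}. For a single operator it is not necessary, as the Dirac operator on $\R^3\setminus\{0\}$ shows. We prove that an elliptic operator in dimension at least two is stable under \emph{all} smooth potentials if and only if it admits compactly supported approximate identities with our one-sided bounds (Theorem \ref{thm:converse}). This is strictly weaker than admitting an adequate one (Example \ref{eg:cylinder}), and for Dirac-type operators it yields a converse to Chernoff's theorem. We prove necessity for an individual operator only in this geometric setting. In the abstract setting, optimality is meant in the sense of Example \ref{eg:sharp}.

\section{Local self-adjointness}
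\label{sec:local}

Let $E$ be a Hilbert module over a $C^*$-algebra $B$, with inner product linear in the second variable. We write $\End_B(E)$ and $\End^0_B(E)$ for the adjointable and the compact operators. Symmetric operators are defined on dense submodules, and they are not assumed to be closed or regular. An \emph{approximate identity} is a sequence of self-adjoint elements of $\End_B(E)$ which converges strongly to $1$. It is automatically bounded in norm.

For a state $\omega$ on $B$, let $E^\omega$ be the Hilbert space obtained from $E$ and the form $\omega(\la\cdot|\cdot\ra)$. A symmetric operator $T$ induces an operator on the image of $\Dom T$ in $E^\omega$, whose closure is the \emph{localisation} $T^\omega$. We use the same notation for $T^*$ and for endomorphisms. We need the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F:lg} The operator $\bar T$ is regular and self-adjoint if and only if $T^\omega$ is self-adjoint for every pure state $\omega$ \cite[Th\'eor\`eme 1.18]{Pie06}. If $T$ is regular, then $(T^\omega)^*=(T^*)^\omega$ \cite[Theorem 4.2]{KL12}.
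\item \label{F:exc} For a pure state $\omega$ there is a net of positive elements $e_\lambda\in B$ of norm one such that $\|e_\lambda be_\lambda-\omega(b)e_\lambda^2\|\to0$ for all $b\in B$ \cite[Proposition 2.2]{AAP86}. Hence $\|\psi e_\lambda\|^2\to\omega(\la\psi|\psi\ra)$ for all $\psi\in E$.
\item \label{F:weak} If $S$ is a closed operator on a Hilbert space, $\psi_n\in\Dom S$ converges to $\psi$, and $S\psi_n$ is bounded, then $\psi\in\Dom S$ (because the graph is weakly closed).
\end{enumerate}

Let $\Lip(T)$ consist of those $a\in\End_B(E)$ for which $a$ and $a^*$ preserve $\Dom\bar T$ and have bounded commutators with $\bar T$. It is enough to check this on a core. We denote the closure of $[\bar T,a]$ by $\delta(a)$. Then $\delta(a)^*=-\delta(a^*)$, and $\Lip(T)$ is a Banach $*$-algebra for the norm $\|a\|+\|\delta(a)\|$. By duality, $a$ also preserves $\Dom T^*$, and $[T^*,a]\subset\delta(a)$. Moreover, $a^\omega\in\Lip(T^\omega)$, with commutator $\delta(a)^\omega$. For $x=x^*\in\Lip(T)$ and $s\in\R$, Duhamel's formula gives $\|\delta(e^{isx})\|\le|s|\|\delta(x)\|$. Therefore $(1\pm ix)^{-1}=\int_0^\infty e^{-s}e^{\mp isx}ds$ lies in $\Lip(T)$.

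\begin{defn}
We denote by $\I(T)$ the set of all $a\in\Lip(T)$ such that $a^\omega\cdot\Dom(T^\omega)^*\subset\Dom T^\omega$ for every pure state $\omega$ on $B$.
\end{defn}

Since $\Lip(T)$ acts continuously on $\Dom(T^\omega)^*$ and preserves the closed subspace $\Dom T^\omega$, the set $\I(T)$ is a closed ideal in $\Lip(T)$. It equals $\Lip(T)$ if $\bar T$ is regular and self-adjoint.

For $x=x^*\in\Lip(T)$, let $T_x$ be the closure of the operator $\frac12(x\bar T+\bar Tx)$ defined on $\Dom\bar T$. Every core for $\bar T$ is a core for $T_x$, and $(T_x)^\omega=(T^\omega)_{x^\omega}$. The idea of making an operator self-adjoint by multiplying it with such an $x$ is due to Kaad \cite[\S6]{Kaa17} and Kaad--van Suijlekom \cite[\S4]{KS19}, whose results contain the implication 1)$\Rightarrow$3) below when $T$ is regular. We need an equivalence which does not presuppose regularity.

\begin{lem}
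\label{lem:ideal}
For a symmetric operator $T$ and $x=x^*\in\Lip(T)$, the following are equivalent:
\begin{enumerate}
\item $x\in\I(T)$;
\item $x^2\in\I(T)$;
\item $T_x$ is regular and self-adjoint.
\end{enumerate}
In this case $\bar Tx=T_x+\frac12\delta(x)$, with equality of the natural domains, and $x\cdot\Dom T^*\subset\Dom\bar T$.
\end{lem}
\begin{proof}
Since $\bar Tx$ is closed and $(x\bar T)^*=T^*x$, we always have
\[
T_x\subset\bar Tx-\tfrac12\delta(x)\subset T^*x-\tfrac12\delta(x)=T_x^* .
\]
If 3) holds, these inclusions are equalities. As $\Dom T^*\subset\Dom(T^*x)$, this proves the last statement. The same argument in each localisation proves 1). Clearly 1) implies 2).

For the remaining implications we may assume, by \ref{F:lg}, that $T$ is a closed operator on a Hilbert space. Put $r_n:=(1+n^2x^2)^{-1}\in\Lip(T)$ and $u_n:=1-r_n=n^2x^2r_n$. Then $r_n$ converges strongly to the projection $p$ onto $\ker x$, and $\|xr_n\|\le1/n$. The formula $\delta(r_n)=-n^2r_n\big(x\delta(x)+\delta(x)x\big)r_n$ shows that
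\[
\|x\delta(r_n)\|\le2\|\delta(x)\|,\qquad \|\delta(r_n)x\|\le2\|\delta(x)\| .
\]
Consequently, whenever $x\xi\in\Dom T^*$, the following sequence is bounded:
\begin{equation}
\label{eq:bounded}
T^*u_nx\xi=u_nT^*x\xi-\delta(r_n)x\xi .
\end{equation}

Assume 2), and let $\xi\in\Dom T^*$. The vectors $u_nx\xi\in x^2\cdot\Dom T^*\subset\Dom T$ converge to $x\xi$. By \eqref{eq:bounded} and \ref{F:weak} we have $x\xi\in\Dom T$, which proves 1).

Assume 1), and let $\xi\in\Dom T_x^*$, so that $x\xi\in\Dom T^*$. Then $u_n\xi=x(n^2r_n)x\xi\in\Dom T$, and $T_xu_n\xi$ is bounded by \eqref{eq:bounded}. Hence $(1-p)\xi\in\Dom T_x$. Next choose $\psi_m\in\Dom T$ converging to $p\xi$, and integers $n_m>\|T\psi_m\|$. Then $r_{n_m}\psi_m\to p\xi$, and
\[
T_xr_{n_m}\psi_m=xr_{n_m}T\psi_m+x\delta(r_{n_m})\psi_m+\tfrac12\delta(x)r_{n_m}\psi_m
\]
is bounded. Thus also $p\xi\in\Dom T_x$, which proves 3).
\end{proof}

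The passage from local to global self-adjointness is a commutator argument of a familiar type (cf.\ \cite{FL74}). Each deficiency space is controlled by just one side of the commutator.

\begin{prop}
\label{prop:onesided}
Let $T$ be symmetric, and let $\{\phi_k\}\subset\I(T)$ be an approximate identity. Suppose that for every pure state $\omega$ and for each of the two signs we have
\begin{equation}
\label{eq:onesided}
\liminf_{k\to\infty}\ \sup\spec\big(\pm i\,\delta(\phi_k)^\omega\big)<\infty .
\end{equation}
Then $\bar T$ is regular and self-adjoint.
\end{prop}
\begin{proof}
We work in a fixed localisation and omit $\omega$. Let $T^*\xi=i\lambda\xi$ with $\lambda\in\R$. Since $\phi_k\xi\in\Dom T$, we have
\[
\la\xi|i\delta(\phi_k)\xi\ra=i\la T^*\xi|\phi_k\xi\ra-i\la\xi|\phi_kT^*\xi\ra=2\lambda\la\xi|\phi_k\xi\ra\longrightarrow2\lambda\|\xi\|^2 .
\]
If $C>0$ exceeds both lower limits in \eqref{eq:onesided}, we obtain $\pm2\lambda\|\xi\|^2\le C\|\xi\|^2$. So $\xi=0$ whenever $|\lambda|>C/2$. Thus both deficiency indices vanish, and \ref{F:lg} applies.
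\end{proof}

\section{Locally dominated perturbations}
\label{sec:pert}

In this section $\D$ is a closed symmetric operator on $E$, and $M$ is a symmetric operator with dense domain $\E\subset\Dom\D$. The sum $\D+M$ is defined on $\E$.

\begin{defn}
Let $x=x^*\in\Lip(\D)$. We say that $M$ is \emph{dominated by $\D$ at $x$} if $x\cdot\Dom\D\subset\E$, the commutator $[M,x]$ is bounded on $\E$, and there is a constant $C$ such that
\begin{equation}
\label{eq:dom}
(1-t)\|Mx\psi\|\le C\big(\|(\D+tM)x\psi\|+\|\psi\|\big)\qquad(\psi\in\E,\ 0\le t\le1).
\end{equation}
\end{defn}

The main example of \eqref{eq:dom} is a \emph{local relative bound}
\begin{equation}
\label{eq:rel}
\|Mx\psi\|\le q\|\D x\psi\|+c\|\psi\|\qquad(\psi\in\E)
\end{equation}
with $0\le q\le1$. Indeed, \eqref{eq:rel} implies $(1-qt)\|Mx\psi\|\le q\|(\D+tM)x\psi\|+c\|\psi\|$. Local boundedness is the case $q=0$. If $M$ is dominated at $x$, then so is $sM$ for $0\le s\le1$, because $(1-t)s\le1-ts$.

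\begin{lem}
\label{lem:pert}
If $x=x^*\in\I(\D)$ and $M$ is dominated by $\D$ at $x$, then $x\in\I(\D+M)$.
\end{lem}
\begin{proof}
Write $\D_0:=\D|_\E$. Since $x$ preserves $\E$, it lies in $\Lip(\D_0)$ and in $\Lip(\D+M)$. We first show that $x\in\I(\D_0)$. Fix a pure state $\omega$, and write $x$ for $x^\omega$. By continuity in the graph norm, $x\cdot\Dom\D^\omega\subset\Dom\D_0^\omega$. For $\xi\in\Dom(\D_0^\omega)^*$ and $\psi\in\Dom\D^\omega$ we therefore have
\[
\la x\xi|\D^\omega\psi\ra=\la(\D_0^\omega)^*\xi|x\psi\ra-\la\xi|[\D^\omega,x]\psi\ra .
\]
Hence $x\xi\in\Dom(\D^\omega)^*$, so $x^2\xi\in\Dom\D^\omega$ and $x^3\xi\in\Dom\D_0^\omega$. Thus $x^4\in\I(\D_0)$, and two applications of Lemma \ref{lem:ideal} give $x\in\I(\D_0)$.

Consider $P:=\frac12(x\D+\D x)$ and $Q:=\frac12(xM+Mx)$ on $\E$. By Lemma \ref{lem:ideal}, $\bar P$ is regular and self-adjoint, and we must prove the same for $\bar{P+Q}$. As $P-\D x$ and $Q-Mx$ are bounded, \eqref{eq:dom} gives a constant $C\ge1$ with
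\begin{equation}
\label{eq:PQ}
(1-t)\|Q\psi\|\le C\big(\|(P+tQ)\psi\|+\|\psi\|\big)\qquad(\psi\in\E,\ 0\le t\le1).
\end{equation}
Replacing $\psi$ by $\psi e_\lambda$ and using \ref{F:exc}, we see that \eqref{eq:PQ} holds in the localisation at each pure state. By \ref{F:lg} we may thus assume that $E$ is a Hilbert space, where we can follow the method of W\"ust \cite{Wus71}.

If $t<1$ and $P+tQ$ is essentially self-adjoint on $\E$, then by \eqref{eq:PQ} and the Kato--Rellich theorem so is $P+(t+s)Q$ for $0\le s\le(1-t)/2C$. Starting from $t=0$, we reach every $t<1$. Now fix a sign and let $\xi$ be orthogonal to $(P+Q\pm i)\E$. For $t<1$ choose $\psi_t\in\E$ such that $\xi_t:=(P+tQ\pm i)\psi_t$ converges to $\xi$ as $t\to1$. Both $\|\psi_t\|$ and $\|(P+tQ)\psi_t\|$ are at most $\|\xi_t\|$, so $(1-t)Q\psi_t$ stays bounded by \eqref{eq:PQ}. It converges weakly to zero, since $(1-t)\la Q\eta|\psi_t\ra\to0$ for $\eta\in\E$. Therefore
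\[
0=\la\xi|\xi_t+(1-t)Q\psi_t\ra\longrightarrow\|\xi\|^2 ,
\]
and $P+Q$ is essentially self-adjoint.
\end{proof}

\begin{thm}
\label{thm:sa}
Let $\D$ be a regular self-adjoint operator on $E$, and let $\{\phi_k\}\subset\Lip(\D)$ be an approximate identity. Suppose that $M$ is dominated by $\D$ at each $\phi_k$, and that
\[
\liminf_{k\to\infty}\ \sup\spec\big(\pm i\,[\D+M,\phi_k]^\omega\big)<\infty
\]
for every pure state $\omega$ on $B$ and each of the two signs. Then $\bar{\D+M}$ is regular and self-adjoint. The same holds if $\D$ is only closed and symmetric, provided that $\phi_k\in\I(\D)$.
\end{thm}
\begin{proof}
In both cases $\phi_k\in\I(\D)$. Lemma \ref{lem:pert} gives $\phi_k\in\I(\D+M)$, so Proposition \ref{prop:onesided} applies.
\end{proof}

Under the assumptions \eqref{eq:old} we have $\phi_kE\subset\Dom\bar M$. Taking $\E=\Dom\D\cap\Dom\bar M$ and $q=0$ in \eqref{eq:rel}, we recover \cite[Theorem 3.5]{Dun18}. Taking $\phi_k=1$ and $q=1$, we recover \cite[Theorem 4.6]{KL12}.

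\begin{example}
\label{eg:sharp}
Let $J$ be the Jacobi matrix with zero diagonal and off-diagonal entries $J_{n,n+1}=2^n$ ($n\ge1$), defined on the finitely supported sequences in $\ell^2$. Every solution of $2^{n-1}\xi_{n-1}+2^n\xi_{n+1}=0$ is square-summable. So $J$ is in the limit circle case, and it is not essentially self-adjoint.
\begin{enumerate}
\item Let $c_k\ge0$ be any sequence tending to infinity. The projection $p_n$ onto the first $n\ge1$ coordinates satisfies $\|[J,p_n]\|=2^n$. Put $p_0=0$ and $\phi_k:=p_{n(k)}$, where $n(k)\to\infty$ so slowly that $\|[J,\phi_k]\|\le c_k$. Then $\{\phi_k\}$ is adequate for $\D=0$ and $M=J$ is locally bounded, yet $\bar{\D+M}$ is not self-adjoint. Thus a bound $\|[\D+M,\phi_k]\|\le c_k$ can serve as the commutator hypothesis in Theorem \ref{thm:sa} if and only if $\liminf c_k<\infty$.
\item Let $\D=\operatorname{diag}(2^n)$ and $\phi_k=1$. We have $\|\bar J\psi\|\le2\|\D\psi\|$ on $\Dom\D$. For $\eps>0$, the operator $M=\eps\bar J-\D$ satisfies \eqref{eq:rel} with $q=1+2\eps$, while $\bar{\D+M}=\eps\bar J$. So no $q>1$ can be allowed.
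\end{enumerate}
\end{example}

\section{Stability of the Kasparov class}
\label{sec:KK}

Let $A$ and $B$ be $\Z_2$-graded $C^*$-algebras, with $A$ separable and $B$ $\sigma$-unital, and let $\A\subset A$ be a dense graded $*$-subalgebra. Let $E$ be a countably generated graded Hilbert $B$-module with a graded representation $\pi\colon A\to\End_B(E)$, which may be degenerate and which we usually suppress. Odd operators are understood to have graded domains. Everything below also applies to odd modules and $\KK^1(A,B)$: one takes all gradings to be trivial and drops the requirement that operators are odd.

A \emph{half-closed module} $(\A,E,\D)$ is given by an odd regular symmetric operator $\D$ such that every $a\in\A$ maps $\Dom\D^*$ into $\Dom\D$, has bounded graded commutator with $\D$, and makes $a(1+\D^*\D)^{-1/2}$ compact. The \emph{unbounded Kasparov modules} are those with $\D=\D^*$. For a half-closed module, $F_\D:=\D(1+\D^*\D)^{-1/2}$ defines a Kasparov module \cite{BJ83}, \cite[Theorem 3.2]{Hil10}. This holds also when $A$ is merely $\sigma$-unital (see \cite[\S2]{KS19} and \cite[\S2.2]{Dun20}).

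\subsection{Local modules}

\begin{defn}
A symmetric operator $T$ is \emph{locally compact} if $aS$ is compact for every $a\in A$ and every $S\in\End_B(E)$ with range in $\Dom\bar T$. We call $(\A,E,T)$ a \emph{local module} if $T$ is odd, symmetric and locally compact, every $a\in\A$ preserves $\Dom\bar T$ and has bounded graded commutator with $\bar T$, and the even elements of $\A$ lie in $\I(T)$.
\end{defn}

Local compactness passes to densely defined restrictions. It need only be checked for even self-adjoint $a\in\A$, since these generate $A$ as a closed left ideal. We also note that, if $S\in\End_B(E)$ has range in the domain of a closed symmetric operator $R$, then $RS\in\End_B(E)$. Indeed, $RS$ is bounded by the closed graph theorem, and its adjoint extends the densely defined operator $S^*R$. To deal with degenerate representations we use the $C^*$-algebra
\[
\hat A:=\pi(A)+\End_B^0(E).
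\]

\begin{lem}
\label{lem:cpt}
\begin{enumerate}
\item If $(\A,E,T)$ is a local module and $x=x^*\in\hat A\cap\I(T)$, then $x(T_x\pm i)^{-1}$ is compact.
\item Every half-closed module is a local module.
\end{enumerate}
\end{lem}
\begin{proof}
1) By Lemma \ref{lem:ideal}, $S:=x(T_x\pm i)^{-1}$ has range in $\Dom\bar T$. For an approximate unit $u_\lambda$ of $\hat A$, the operators $u_\lambda S$ are therefore compact, and they converge in norm to $S$.

2) An even $a\in\A$ maps $\Dom\D^*$ continuously into $\Dom\D$, so $a\in\I(\D)$ by the second part of \ref{F:lg}. Put $Z:=(1+\D^*\D)^{-1/2}$, so that $ZE=\Dom\D$ and $Z^2+F_\D^*F_\D=1$. If $S\in\End_B(E)$ has range in $\Dom\D$, then $S=Z(ZS+F_\D^*\D S)$. Hence $aS$ is compact for all $a\in A$.
\end{proof}

A \emph{weight} for a local module is an even strictly positive element $x$ of $\hat A$ such that $x\in\I(T)$ and $\|\delta(x)\|\le1$. Weights always exist. Choose homogeneous $a_n\in\A$ with dense span, and homogeneous $\psi_n\in\Dom T$ which generate $E$. The rank one operator $\theta_n:=\psi_n\la\psi_n|\cdot\ra$ lies in $\I(T)$, because $T\theta_n$ is everywhere defined and bounded. For sufficiently small $\eps_n>0$, the series
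\begin{equation}
\label{eq:weight}
x:=\sum_n\eps_n(a_n^*a_n+\theta_n)
\end{equation}
converges in $\I(T)$ and satisfies $\|\delta(x)\|\le1$. The $a_n$ and $\theta_n$ generate $\hat A$ as a closed left ideal, so no state of $\hat A$ vanishes on $x$. Thus $x$ is a weight.

A weight $x$ has dense range, so $x^{-1}$ is a symmetric operator with domain $xE$. Let $E^{\rm op}$ denote $E$ with the opposite grading. We let $a\in\hat A$ act on $E\oplus E^{\rm op}$ as $a\oplus0$, and we define the \emph{double}
\[
\tilde T:=\mattwo{\bar T}{x^{-1}}{x^{-1}}{-\bar T},\qquad\Dom\tilde T:=(\Dom\bar T\cap xE)^{\oplus2}.
\]
With a constant in place of $x^{-1}$, this is the usual way of making an operator invertible (see e.g.\ \cite{CGRS14}). The use of an unbounded multiplier comes from \cite[\S6]{Dun18}, and the Neumann series below is similar to one in \cite[\S4]{KS19}.

Let $\mathcal L$ be the span of those homogeneous $a\in\hat A$ for which $a$ and $a^*$ preserve $\Dom\bar T$ and have bounded graded commutators with $\bar T$. It contains $\A$ and the rank one operators built from $\Dom T$. Hence $\B:=x\mathcal Lx$ is a dense $*$-subalgebra of $\hat A$.

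\begin{prop}
\label{prop:double}
For every local module and every weight, $\tilde T$ is regular and self-adjoint with compact inverse, and $(\B,E\oplus E^{\rm op},\tilde T)$ is an unbounded Kasparov $\hat A$-$B$-module.
\end{prop}
\begin{proof}
By Lemma \ref{lem:ideal}, $x$ maps $\Dom T_x$ bijectively onto $\Dom\bar T\cap xE$, which is therefore dense. So $\tilde T$ is symmetric. Letting $x$ act diagonally, we have on $(\Dom T_x)^{\oplus2}$
\[
\tilde Tx=L+N,\qquad L:=\mattwo{T_x}{1}{1}{-T_x},\qquad N:=\frac12\mattwo{\delta(x)}{0}{0}{-\delta(x)} .
\]
The operator $L$ has the inverse $L(1+T_x^2)^{-1}$, whose norm is at most $1$ and whose entries are $C_0$-functions of $T_x$. Since $\|N\|\le\frac12$, the operator $\tilde T$ is bijective, with inverse
\[
\tilde T^{-1}=xL^{-1}(1+NL^{-1})^{-1}.
\]
This is compact by Lemma \ref{lem:cpt}, and it is self-adjoint because $\tilde T$ is symmetric. Hence $\tilde T\pm i=(1\pm i\tilde T^{-1})\tilde T$ are surjective, and $\tilde T$ is regular and self-adjoint. Finally, a homogeneous $b=xax\in\B$ preserves $\Dom\bar T\cap xE$. Up to sign, the non-zero entries of $[\tilde T,b\oplus0]_\pm$ are $[\bar T,b]_\pm$, $ax$ and $xa$, which are bounded.
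\end{proof}

We define $[T]\in\KK(A,B)$ to be the class of $F_{\tilde T}$, with $A$ acting by $\pi\oplus0$.

\begin{prop}
\label{prop:class}
\begin{enumerate}
\item The class $[T]$ does not depend on the weight.
\item If $(\A,E,T)$ and $(\A,E,T')$ are local modules and $T\subset T'$, then $[T]=[T']$.
\item If $(\A,E,T)$ is half-closed, then $[T]$ is the class of $F_T$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the standard fact that the two corner embeddings $A\to M_2(A)$ are homotopic, so that the two restrictions of a Kasparov $M_2(A)$-$B$-module have the same class. Summands on which $A$ acts as zero do not contribute to this class.

1) If $x_0$ and $x_1$ are weights for $T$, then $x_0\oplus x_1$ is a weight for the local module $(M_2(\A),E\oplus E,T\oplus T)$. Its double is the direct sum of the doubles formed with $x_0$ and with $x_1$, and the two corners pick out these two summands.

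2) The weight \eqref{eq:weight} for $T$ is also a weight for $T'$. Then $\tilde T\subset\tilde T'$, and both operators are self-adjoint, so they are equal.

3) Consider the regular symmetric operator $\tilde T\oplus T$ on $E\oplus E^{\rm op}\oplus E$, with $M_2(\hat A)$ acting on the first and third summands. By Lemma \ref{lem:ideal}, each $b=xax\in\B$ maps $\Dom T^*$ into $\Dom T\cap xE$. So $M_2(\B)$ maps $\Dom(\tilde T\oplus T^*)$ into $\Dom(\tilde T\oplus T)$. The graded commutators again have entries of the form $[T,b]_\pm$, $ax$ and $xa$, and the compactness condition holds on each summand. Thus we have a half-closed module over $M_2(\hat A)$. Its bounded transform is $F_{\tilde T}\oplus F_T$, and the two corners pick out $F_{\tilde T}$ and $F_T$.
\end{proof}

\begin{remark}
If $\pi$ is non-degenerate, we may omit the $\theta_n$ from \eqref{eq:weight}. Then $x^{-1}$ comes from an unbounded multiplier of $A$. So every half-closed module with non-degenerate representation acquires a compact resolvent, without a change of class, after doubling and adding an unbounded multiplier. For a slightly different double, this was shown in \cite[Theorem 6.6]{Dun18} when $\D=\D^*$ and $\A$ has a commutative approximate unit with $\|[\D,\phi_k]\|<4^{-k}$.
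\end{remark}

\subsection{The stability theorem}

\begin{thm}
\label{thm:KK}
Let $(\A,E,\D)$ be an unbounded Kasparov module or, more generally, a local module with $\D$ closed. Let $M$ be an odd symmetric operator whose dense domain $\E$ satisfies $\A\cdot\Dom\D\subset\E\subset\Dom\D$. Suppose that $M$ has bounded graded commutators with $\A$, and that it is dominated by $\D$ at every even self-adjoint $a\in\A$. If $\D+M$ is locally compact, then $(\A,E,\D+M)$ is a local module and
\[
[\D+M]=[\D]\in\KK(A,B).
\]
Local compactness is automatic if \eqref{eq:rel} holds at each such $a$ with some $q=q_a<1$. In particular it is automatic if $Ma$ is bounded for all $a\in\A$.
\end{thm}
\begin{proof}
Write $T(t):=\D+tM$ on $\E$. Throughout the proof, $a$ is an even self-adjoint element of $\A$. If \eqref{eq:rel} holds with $q<1$, then $(1-q)\|\D a\psi\|\le\|T(1)a\psi\|+c\|\psi\|$ on $\E$, so $a\cdot\Dom\bar{T(1)}\subset\Dom\D$. If $S\in\End_B(E)$ has range in $\Dom\bar{T(1)}$, then $baS$ is compact for all $b\in A$, and hence so is $aS$. This proves the claim about local compactness.

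By Lemma \ref{lem:pert}, applied to $tM$, we have $a\in\I(T(t))$ for all $t\in[0,1]$. Hence $T(0)$ and $T(1)$ define local modules, and $[T(0)]=[\D]$ by Proposition \ref{prop:class}.

On the Hilbert $C([0,1],B)$-module $C([0,1],E)$, we define $(\mathbf T\psi)(t):=T(t)\psi(t)$. Its domain consists of the continuous $\E$-valued functions $\psi$ for which $\D\psi$ and $M\psi$ are continuous. We claim that $\mathbf T$ defines a local module. It is symmetric, and $\A$ preserves its domain with bounded graded commutators. Every pure state of $C([0,1],B)$ is of the form $b\mapsto\omega(b(t))$ with $\omega$ pure, and the corresponding localisation of $\mathbf T$ is $T(t)^\omega$. Hence $a\in\I(\mathbf T)$.

To check local compactness, put $R:=T(1)_a$. This operator is regular and self-adjoint, and $a(R+i)^{-1}$ is compact by Lemma \ref{lem:cpt}. By \eqref{eq:dom} and the boundedness of the commutators, there are constants $C_1,C_2$ independent of $t$ such that
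\[
\|R\psi\|\le\|T(t)a\psi\|+(1-t)\|Ma\psi\|+C_1\|\psi\|\le C_2\big(\|T(t)\psi\|+\|\psi\|\big)\qquad(\psi\in\E).
\]
Therefore $\Dom\bar{\mathbf T}\subset\Dom\mathbf R$, where $\mathbf R$ is the regular self-adjoint operator given by the constant family $R$. For any endomorphism $S$ with range in $\Dom\bar{\mathbf T}$, the operator $aS=a(\mathbf R+i)^{-1}\cdot(\mathbf R+i)S$ is then compact. This proves the claim.

Now form the weight \eqref{eq:weight} for $\mathbf T$, taking for the $\psi_n$ constant functions with values in $\E$. It is constant in $t$, and its value is a weight for $T(0)$ and for $T(1)$. For $t=0,1$, evaluation at $t$ maps the graph of the double of $\mathbf T$ into the graph of the double of $T(t)$. As these doubles are regular and self-adjoint, the first evaluates to the second, and the same is true for their bounded transforms. So Proposition \ref{prop:double} provides a homotopy of Kasparov modules, which shows that $[T(0)]=[T(1)]$.
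\end{proof}

If $\bar{\D+M}$ is regular and self-adjoint, for instance by Theorem \ref{thm:sa}, then the local module in Theorem \ref{thm:KK} gives an unbounded Kasparov module. Thus we recover \cite[Theorem 4.2]{Dun18}. The next consequence can be stated without reference to local modules.

\begin{coro}
\label{coro:two}
Let $(\A,E,\D)$ and $(\A,E,\D')$ be unbounded Kasparov modules, or half-closed modules. Suppose that $\E:=\Dom\D\cap\Dom\D'$ is dense and contains $\A\cdot\Dom\D$, and that for each even self-adjoint $a\in\A$ there is a constant $c_a$ with
\[
\|(\D'-\D)a\psi\|\le\|\D a\psi\|+c_a\|\psi\|\qquad(\psi\in\E).
\]
Then the two modules represent the same class.
\end{coro}
\begin{proof}
Put $M:=\D'-\D$. Then $\D+M$ is a restriction of $\D'$, so it is locally compact. Theorem \ref{thm:KK} and Proposition \ref{prop:class} give $[F_\D]=[\D]=[\D+M]=[\D']=[F_{\D'}]$.
\end{proof}

\begin{example}
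\begin{enumerate}
\item The constant one in Corollary \ref{coro:two} is optimal. On the circle, $\D=-i\partial_\theta$ and $\D'=-\eps\D$ satisfy the inequality with constant $1+\eps$, and they represent opposite generators of odd K-homology. The choice $M=-\D$ shows that local compactness is not automatic when $q=1$.
\item A locally bounded perturbation can destroy regularity. Let $A=c_0$ act on $E=C([0,1],\ell^2)$, let $\A$ consist of the finitely supported sequences, and let $\D=0$. Let $M(t)$ be the Jacobi matrix with zero diagonal and off-diagonal entries $2^n/(1+2^nt)$, and let $M$ act on $\A\cdot E$. Since $M(t)$ is bounded for $t>0$, we have $\la M^*\xi|\eta\ra(t)=\la\xi|M^*\eta\ra(t)$ for $t>0$, and by continuity also for $t=0$. So $M^*$ is symmetric. If $\bar M$ were regular, then $M^*\subset M^{**}=\bar M$, and $\bar M$ would be self-adjoint. This contradicts \ref{F:lg}, since $M(0)$ is the operator $J$ of Example \ref{eg:sharp}.
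\end{enumerate}
\end{example}

\begin{coro}
Let $A$ and $B$ be trivially graded, and let $(\A\otimes\CCliff_1,E,\D)$ be an unbounded Kasparov $A\otimes\CCliff_1$-$B$-module with non-degenerate representation. Let $e$ be the generator of $\CCliff_1$. Then $\D':=\frac12(\D-e\D e)$, which anti-commutes with $e$, defines a local module with $[\D']=[\D]$.
\end{coro}
\begin{proof}
The domain $\E:=\Dom\D\cap e\Dom\D$ contains $(\A\otimes\CCliff_1)\cdot\Dom\D$, so it is dense. For $M:=\D'-\D$ and $a\in\A$, the operator $-2eMa=[\D,ea]_\pm+e[\D,a]$ is bounded. Hence $Mb$ and $bM\subset(Mb^*)^*$ are bounded for all $b\in\A\otimes\CCliff_1$, and Theorem \ref{thm:KK} applies.
\end{proof}

Here one cannot expect $\bar{\D'}$ to be self-adjoint. On $(0,\infty)$, the operator with off-diagonal entries $\pm\partial_r+1/r$ is essentially self-adjoint, while $\D'$ is the doubled operator $-i\partial_r$, and $-i\partial_r$ has no self-adjoint extension.

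\section{A converse for elliptic operators}
\label{sec:converse}

Let $X$ be a connected manifold without boundary, of dimension $n\ge2$, with a smooth positive density. Let $\D$ be a symmetric elliptic first-order differential operator on the smooth compactly supported sections of a hermitian vector bundle $V$ of finite positive rank. Its symbol is determined by $\sigma(df)=i[\D,f]$, and $\sigma(\alpha)$ is hermitian and invertible for each real covector $\alpha\ne0$. We define the \emph{current} $j\colon V\to TX$ and the \emph{length function} $G$ on $TX$ by
\[
\alpha(j(v)):=\la v|\sigma(\alpha)v\ra,\qquad G(w):=\min\{|v|^2:j(v)=w\}.
\]
For a smooth section $\xi$, the symmetry of $\D$ gives the pointwise identity
\begin{equation}
\label{eq:div}
\dv j(\xi)=-2\im\la\xi|\D\xi\ra .
\end{equation}

\begin{lem}
\label{lem:G}
On each fibre, $j$ is surjective, and it is a submersion away from $0$. The function $G$ is continuous, positively homogeneous, and positive off the zero section.
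\end{lem}
\begin{proof}
For $v\ne0$ and $\alpha\ne0$, the derivative of $\alpha\circ j$ at $v$ in the direction $\sigma(\alpha)v$ is $2|\sigma(\alpha)v|^2\ne0$. So $j$ is a submersion at $v$, and $j(V_p\setminus0)$ is an open cone. If this cone contains $0$, it equals $T_pX$. Otherwise it is also closed in $T_pX\setminus0$, by compactness of the unit sphere of $V_p$, and so it equals the connected set $T_pX\setminus0$. Homogeneity and positivity of $G$ are clear. It is lower semicontinuous because closed balls in the fibres of $V$ are compact. It is upper semicontinuous off the zero section because submersions have local sections. Continuity at the zero section then follows from homogeneity.
\end{proof}

The \emph{length} of a piecewise smooth curve $\gamma$ is $\int G(\gamma')dt$. In general it depends on the orientation of $\gamma$. As in Finsler geometry, we call $\D$ \emph{forward complete} if every proper curve $[0,\infty)\to X$ has infinite length, and \emph{backward complete} if $-\D$ is forward complete.

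\begin{thm}
\label{thm:converse}
The following statements are equivalent:
\begin{enumerate}
\item $\D+M$ is essentially self-adjoint for every smooth hermitian endomorphism $M$ of $V$;
\item $\D$ is forward and backward complete;
\item there are two sequences of compactly supported Lipschitz functions $\phi_k^\pm\colon X\to[0,1]$, converging pointwise to $1$, such that $\pm i[\D,\phi_k^\pm]\le1$.
\end{enumerate}
\end{thm}
\begin{proof}
3)$\Rightarrow$1). By elliptic regularity, $\Dom(\D+M)^*\subset H^1_{\rm loc}$. Compactly supported $H^1$-sections lie in $\Dom\bar{\D+M}$. So $\phi_k^\pm\in\I(\D+M)$, and we apply Proposition \ref{prop:onesided} to the sequence $\phi_1^+,\phi_1^-,\phi_2^+,\phi_2^-,\dots$

2)$\Rightarrow$3). Let $d(p,p')$ be the infimum of the lengths of curves from $p$ to $p'$. By Lemma \ref{lem:G}, $d$ is locally Lipschitz. Fix $p_0$ and put $u:=d(p_0,\cdot)$. We claim that $u$ is proper. Take a compact exhaustion with $p_0\in\operatorname{int}K_1$ and $K_l\subset\operatorname{int}K_{l+1}$. If $u$ is not proper, there are curves of uniformly bounded length from $p_0$, of which the $m$-th leaves $K_m$. Along a diagonal subsequence, their first exit points from $K_l$ converge to some $p_l\in\partial K_l$, and then $\sum_ld(p_l,p_{l+1})<\infty$. Joining the $p_l$ gives a curve of finite length which is contained in no compact set. It is proper, since the length of a passage from $K_l$ to $X\setminus K_{l+1}$ has a positive lower bound depending only on $l$. This contradicts forward completeness.

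Wherever $u$ is differentiable we have $du(w)\le G(w)$ for all $w$. Hence $\la v|\sigma(du)v\ra\le G(j(v))\le|v|^2$, that is, $\sigma(du)\le1$. Choose a compactly supported smooth function $g\colon[0,\infty)\to[0,1]$ with $g(0)=1$ and $-1\le g'\le0$. Then $\phi_k^-:=g(u/k)$ satisfies $-\sigma(d\phi_k^-)\le1/k$. The same argument for $-\D$ gives $\phi_k^+$.

1)$\Rightarrow$2). Suppose that 2) fails. Replacing $\D$ by $-\D$ if necessary, there is a proper curve $\gamma$ of finite length. We will construct a square-integrable section which carries a unit current along $\gamma$ to infinity, and then choose the potential to fit this section.

\emph{Step 1: a tube.} We may assume that $\gamma$ is a smooth proper embedding. Indeed, by continuity of $G$ we can replace it by a proper broken geodesic of finite length, for an auxiliary Riemannian metric. We then erase its loops, and round the corners with a summable change in length. A thin tubular neighbourhood gives a proper embedding of $[0,\infty)\times\{y\in\R^{n-1}:|y|\le1\}$ in $X$, with coordinates $(t,y)$ in which $\gamma(t)=(t,0)$. We trivialise $V$ unitarily over the tube. Conjugation by a positive function does not affect the symbol, so we may assume that the density on the tube is $dt\,dy$.

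By Lemma \ref{lem:G}, there are $0=t_0<t_1<\cdots\to\infty$, radii $0<\rho_l<1$, and smooth vectors $s_l(t,y,z)\in V_{(t,y)}$, defined for $t$ near $[t_l,t_{l+1}]$ and for $y,z\in\R^{n-1}$ with $|y|,|z|\le\rho_l$, such that
\[
j(s_l)=(1,z),\qquad|s_l|^2\le2G(\gamma'(t)).
\]
Multiplying the $s_l$ successively by constant phases, we arrange that $\re\la s_{l-1}|\sigma(dt)s_l\ra\ge0$ at $(t_l,0,0)$ for $l\ge1$. After shrinking $\rho_l$, there is $0<\tau_l<t_{l+1}-t_l$ such that this quantity is defined and at least $-\frac12$ for $t\in[t_l,t_l+\tau_l]$ and $|y|,|z|\le\rho_l$. On this set, every $v=(1-\vartheta)s_{l-1}+\vartheta s_l$ with $\vartheta\in[0,1]$ satisfies
\begin{equation}
\label{eq:quarter}
\la v|\sigma(dt)v\ra\ge1-3\vartheta(1-\vartheta)\ge\tfrac14 .
\end{equation}

\emph{Step 2: the section.} Choose a smooth function $\eps(t)>0$ with $\eps,|\eps'|<\rho_l$ on $[t_l,t_{l+1}]$, and a real $b\in C_c^\infty(\{|y|<1\})$ with $\int b^2=1$. Put
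\[
\beta(t,y):=\eps(t)^{-(n-1)/2}\,b\big(y/\eps(t)\big),\qquad z(t,y):=\eps'(t)\,y/\eps(t).
\]
Then $|z|\le|\eps'|$ for $|y|\le\eps$, and
\begin{equation}
\label{eq:cont}
\int\beta^2dy=1,\qquad\partial_t\beta^2+\dv_y(\beta^2z)=0 .
\end{equation}
For $|y|\le\eps(t)$ and $t\in[t_l,t_{l+1}]$ we set $s(t,y):=s_l(t,y,z(t,y))$, except in the \emph{layers} $t_l\le t\le t_l+\tau_l$ ($l\ge1$). In such a layer we set $s:=\la v|\sigma(dt)v\ra^{-1/2}v$, where $v$ is as in \eqref{eq:quarter}, with $z=z(t,y)$, and with $\vartheta=\vartheta(t)\in[0,1]$ smooth, equal to $0$ near $t_l$ and to $1$ near $t_l+\tau_l$. Then $s$ is smooth, $dt(j(s))=1$, and $|s|^2\le8G(\gamma'(t))$. Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ for $t\ge t_1$. Then $\xi:=\chi\beta s$ extends by zero to a smooth section on $X$, and $\xi\in L^2$ because $\gamma$ has finite length.

On the open set $U:=\{\xi\ne0\}$ we consider
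\[
h:=\frac{\im\la\xi|\D\xi\ra}{|\xi|}=-\frac{\dv j(\xi)}{2|\xi|}.
\]
Write $j(s)=(1,\zeta)$. By \eqref{eq:cont},
\begin{equation}
\label{eq:divxi}
\dv j(\xi)=2\chi\chi'\beta^2+\dv_y\big(\beta^2(\zeta-z)\big),
\end{equation}
and $\zeta=z$ outside the layers. Note that $|s|^2\ge\|\sigma(dt)\|^{-1}$. So $h$ is bounded for $t\le t_1$, and for $t\ge t_1$ it vanishes outside the layers. In the $l$-th layer, $h$ is bounded by a constant which does not change when $\tau_l$ is decreased, since \eqref{eq:divxi} involves no derivative of $\vartheta$. By decreasing the $\tau_l$ we can therefore ensure that $h\in L^2(U)$. Then $\dv j(\xi)$ is integrable, and \eqref{eq:divxi} gives
\begin{equation}
\label{eq:flux}
\int_X\dv j(\xi)=\int_0^\infty2\chi\chi'dt=1 .
\end{equation}

\emph{Step 3: the potential.} On $U$, put $\nu:=\xi/|\xi|$ and $\eta:=\D\xi-ih\nu$, so that $\la\nu|\eta\ra$ is real. The smooth endomorphism
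\[
M_0:=|\xi|^{-1}\big(\la\nu|\eta\ra\,\nu\la\nu|\cdot\ra-\eta\la\nu|\cdot\ra-\nu\la\eta|\cdot\ra\big)
\]
of $V|_U$ is hermitian, and $M_0\xi=-\eta$. We have $|\eta|\le|\D\xi|$, which is locally bounded on $X$. So each set $U\cap\{t_l\le t\le t_{l+1}\}$ has a compact subset outside which the integral of $|\eta|^2$ is less than $2^{-l}$. The union of these compact sets is closed in $X$. Let $\kappa\colon X\to[0,1]$ be smooth, supported in $U$, and equal to $1$ on this union. Then $M:=\kappa M_0$ is a smooth hermitian endomorphism on $X$, and on $U$ we have
\[
(\D+M)\xi=(1-\kappa)\eta+ih\nu\in L^2(U).
\]
Outside $U$ we have $(\D+M)\xi=0$ almost everywhere, since the derivative of a smooth function vanishes almost everywhere on its zero set. Hence $\xi\in\Dom(\D+M)^*$. By \eqref{eq:div} and \eqref{eq:flux},
\[
\im\la\xi|(\D+M)^*\xi\ra_{L^2}=-\tfrac12 .
\]
So $(\D+M)^*$ is not symmetric, and 1) fails.
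\end{proof}

Under the conditions of Theorem \ref{thm:converse}, Theorem \ref{thm:sa} applies to $\bar\D$, with $\E$ the compactly supported $H^1$-sections. Stability under smooth potentials thus implies stability under all singular potentials which are dominated at the $\phi_k^\pm$. Under a two-sided completeness assumption, the local nature of singular potentials is known from \cite{Che77,NN18}.

\begin{coro}
Let $\D$ be a symmetric Dirac-type operator on a connected Riemannian manifold $X$ of dimension at least two. Then $X$ is complete if and only if $\D+M$ is essentially self-adjoint for every smooth hermitian endomorphism $M$.
\end{coro}
\begin{proof}
Since $\sigma(\alpha)^2=|\alpha|^2$, we have $|j(v)|\le|v|^2$. Let $\alpha$ be dual to a unit tangent vector $w$. Then $\sigma(\alpha)$ anti-commutes with the symbol of any orthogonal covector, so it has a unit eigenvector $v$ with eigenvalue $1$. This forces $j(v)=w$. Hence $G(w)=|w|$ for all $w$, and both completeness conditions reduce to the completeness of $X$.
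\end{proof}

\begin{example}
\label{eg:cylinder}
In general the two sequences in Theorem \ref{thm:converse} cannot be replaced by a single adequate one. Choose smooth functions $v_1,v_2\ge1$ on $\R$ with $\max(v_1,v_2)\ge1+r^2$, such that $v_1=1$ on $[4m,4m+1]$ and $v_2=1$ on $[4m+2,4m+3]$ for all $m\in\Z$. On $\R\times S^1$, consider the symmetric elliptic operator
\[
\D:=-i\mattwo{v_1^{1/2}\partial_rv_1^{1/2}}{\partial_\theta}{\partial_\theta}{-v_2^{1/2}\partial_rv_2^{1/2}} .
\]
We have $-v_2\le\sigma(dr)\le v_1$, so $G(w)\ge\max\big(dr(w)/v_1,-dr(w)/v_2\big)$. Neither $1/v_1$ nor $1/v_2$ is integrable at either end of $\R$. Hence $\D$ is forward and backward complete, and $\D+M$ is essentially self-adjoint for every smooth hermitian $M$. On the other hand, $\|\sigma(d\phi)\|\ge(1+r^2)|\partial_r\phi|$. Every compactly supported Lipschitz function therefore satisfies
\[
|\phi(r,\theta)|\le\|[\D,\phi]\|\int_r^\infty\frac{ds}{1+s^2},
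\]
and no sequence of such functions is an adequate approximate identity for $\D$.
\end{example}

\begin{thebibliography}{CGRS14}
\setlength{\itemsep}{0pt}

\bibitem[AAP86]{AAP86} C.~A. Akemann, J.~Anderson, and G.~K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem[BJ83]{BJ83} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem[CGRS14]{CGRS14} A.~L. Carey, V.~Gayral, A.~Rennie, and F.~A. Sukochev, \emph{Index theory for locally compact noncommutative geometries}, Mem. Amer. Math. Soc. \textbf{231} (2014).

\bibitem[Che73]{Che73} P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem[Che77]{Che77} P.~R. Chernoff, \emph{Schr\"odinger and Dirac operators with singular potentials and hyperbolic equations}, Pacific J. Math. \textbf{72} (1977), 361--382.

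\bibitem[CM13]{CM13} M.~G. Cowling and A.~Martini, \emph{Sub-Finsler geometry and finite propagation speed}, arXiv:1205.4087.

\bibitem[DGM26]{DGM26} R.~J. Deeley, M.~Goffeng, and B.~Mesland, \emph{Bordisms and unbounded $KK$-theory}, arXiv:2603.26450.

\bibitem[Dun18]{Dun18} K.~van den Dungen, \emph{Locally bounded perturbations and (odd) unbounded KK-theory}, J. Noncommut. Geom. \textbf{12} (2018), 1445--1467, arXiv:1608.02506.

\bibitem[Dun20]{Dun20} K.~van den Dungen, \emph{Localisations of half-closed modules and the unbounded Kasparov product}, arXiv:2006.10616.

\bibitem[FL74]{FL74} W.~G. Faris and R.~B. Lavine, \emph{Commutators and self-adjointness of Hamiltonian operators}, Comm. Math. Phys. \textbf{35} (1974), 39--48.

\bibitem[Hil10]{Hil10} M.~Hilsum, \emph{Bordism invariance in $KK$-theory}, Math. Scand. \textbf{107} (2010), 73--89.

\bibitem[Kaa17]{Kaa17} J.~Kaad, \emph{Differentiable absorption of Hilbert $C^*$-modules, connections, and lifts of unbounded operators}, J. Noncommut. Geom. \textbf{11} (2017), 1037--1068, arXiv:1407.1389.

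\bibitem[KL12]{KL12} J.~Kaad and M.~Lesch, \emph{A local global principle for regular operators in Hilbert $C^*$-modules}, J. Funct. Anal. \textbf{262} (2012), 4540--4569.

\bibitem[KS19]{KS19} J.~Kaad and W.~D. van Suijlekom, \emph{On a theorem of Kucerovsky for half-closed chains}, J. Operator Theory \textbf{82} (2019), 115--145, arXiv:1709.08996.

\bibitem[Kuc97]{Kuc97} D.~Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory \textbf{11} (1997), 17--34.

\bibitem[MR16]{MR16} B.~Mesland and A.~Rennie, \emph{Nonunital spectral triples and metric completeness in unbounded $KK$-theory}, J. Funct. Anal. \textbf{271} (2016), 2460--2538.

\bibitem[NN18]{NN18} G.~Nenciu and I.~Nenciu, \emph{On essential self-adjointness for first order differential operators on domains in $\R^d$}, arXiv:1803.08106.

\bibitem[Pie06]{Pie06} F.~Pierrot, \emph{Op\'erateurs r\'eguliers dans les $C^*$-modules et structure des $C^*$-alg\`ebres de groupes de Lie semisimples complexes simplement connexes}, J. Lie Theory \textbf{16} (2006), 651--689.

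\bibitem[W\"us71]{Wus71} R.~W\"ust, \emph{Generalizations of Rellich's theorem on perturbation of (essentially) selfadjoint operators}, Math. Z. \textbf{119} (1971), 276--280.

\end{thebibliography}

\end{document}
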